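# Flipping and Forking: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przybyszewski and Toruńczyk showed that two elements of a monadically stable relational structure are forking independent over a model exactly when flips with parameters from the model can move them arbitrarily far apart. We give a short proof of this theorem. Its only external ingredient is the locality of first-order logic. It needs no Ramsey theory, indiscernible sequences or Harrington's lemma, and no normality property of flip independence. One of the two implications turns out to hold in every structure.

## 1 Introduction

A central question of algorithmic model theory asks on which classes of structures first-order model checking is fixed-parameter tractable. For graphs, tractability was proved for nowhere dense classes [13] and then for monadically stable classes [5, 6]. A recent preprint treats monadically dependent classes [8]. In dense graphs, the role of vertex deletion is played by the *flip*, which complements the edges between two sets of vertices.

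Przybyszewski and Toruńczyk [17] extended flips to relations of any arity. Their main theorem says that, in monadically stable structures, flips describe forking independence over models. The separation lemma behind it also gives their characterizations of monadically stable classes by flip-flatness and by a game. This note simplifies the proof of that theorem.

## 2 Contribution

### 2.1 Flipping and forking

As in [17], languages have finitely many relation symbols. Distances are measured in the Gaifman graph, where two distinct elements are adjacent if they occur together in a tuple of some relation.

**Definition 1** ([17]). Let $\mathbf A,\mathbf A'$ be structures on the same domain, possibly in different languages, and let $S$ be a subset of the domain. Then $\mathbf A'$ is an *$S$-flip* of $\mathbf A$ if the relations of each structure have quantifier-free definitions in the other, with parameters from $S$.

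Let $\mathbf M\preccurlyeq\mathbf N$ and $a,b\in N$. We use two notions of independence.

- Write $a\downarrow^r_M b$ (*flip independence at radius $r$*) if $a=b\in M$, or if $\operatorname{dist}_{\mathbf N'}(a,b)>r$ for some $M$-flip $\mathbf N'$ of $\mathbf N$.
- Write $a\downarrow_M b$ if, for every formula $\varphi(x,y)$ with parameters from $M$ such that $\mathbf N\models\varphi(a,b)$, there is $m\in M$ with $\mathbf N\models\varphi(m,b)$. In stable structures this is *forking independence* over $M$, and it is the definition used in [17].

**Theorem 2** ([17]). *Let $\mathbf M\preccurlyeq\mathbf N$ be relational structures, with $\mathbf N$ monadically stable. For all $a,b\in N$,*
$$a\downarrow_M b\quad\iff\quad a\downarrow^r_M b\ \text{ for all } r\in\mathbb N.$$

Constant symbols, if present, name elements of $M$ and are treated as parameters. For infinitely many relation symbols, the theorem is applied to each finite reduct, as in [17].

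### 2.2 What becomes simpler

The proof differs from the original in three places.

1. **The right-to-left implication.** In [17] it needs a normality lemma, obtained by rerunning the construction of flips while tracking how distances shrink. We derive it from locality and the triangle inequality, without any stability (Proposition 8).

2. **Finiteness of types.** In [17] this uses a Ramsey-type theorem for bipartite graphs, an indiscernible Morley sequence, and an analysis of paths and of tuples mixing different terms of the sequence. We prove a statement about an arbitrary formula (Lemma 9). Paths then play no role, and a linear order can be defined directly.

3. **Construction of the flip.** In [17], Harrington's lemma and a case analysis of overlapping partitions of variables show that later flips preserve earlier progress. We use one observation: every part of a flipped tuple can be completed to an old tuple by elements of $M$. A single induction then treats all arities (Lemma 11).

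### 2.3 Relationship to other work

The plan of growing a ball one layer at a time, showing that it has finitely many types over the model, and flipping those types away comes from Gajarský et al. [12] for graphs and from [17] for relational structures. We also take the following from [17]:

- coding by copies of a tuple inside the model, indexed by pairs;
- treating first the tuples with few entries outside the model;
- recording a flip by relations of smaller arity, and isolating parameters in this way;
- deducing the left-to-right implication from separation.

Lemma 5 and Corollary 6 are classical stability theory (see [15, 18]), and we include their short proofs. Locality is used in a similar form in [7, 17].

Forking in monadically stable theories was first analysed by Baldwin and Shelah [1]. Chernikov [3] and Laskowski [14] study it in monadically dependent theories. We use none of these results. Eleftheriadis [9] applies the game characterization of [17] to flip-packability. Our comparisons are with the arXiv version of [17]; we have not had access to Przybyszewski's submitted thesis [16].

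We do not reprove the finer results of [17] on graphs. Also, the separation lemma is stated there under a formally weaker hypothesis, which is equivalent to monadic stability by [2]. Theorem 2 does not need that refinement, and we do not reprove it.

**Paper outline.** Section 3 collects the preliminaries. Section 4 derives Theorem 2 from the separation lemma, which is proved in Section 5. Section 6 passes to classes of structures.

## 3 Preliminaries

### 3.1 Structures, logic

Fix $\mathbf M\preccurlyeq\mathbf N$, with domains $M\subseteq N$. Unless stated otherwise, formulas are evaluated in $\mathbf N$. A formula is *over $M$* if its parameters lie in $M$. We use elementarity in the following form.

> **(E)** A formula over $M$ that holds for some tuple from $N$ holds for some tuple from $M$. Equivalently, if it holds for all tuples from $M$, then it holds for all tuples from $N$.

A tuple *meets* a set if one of its entries lies in that set. For a formula $\varphi(\bar y;\bar z)$, a tuple $\bar c$ and a set $B\subseteq N$, the *trace* of $\bar c$ on $B$ is
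$$\varphi(\bar c;B)=\{\bar b\in B^{\bar z} : \mathbf N\models\varphi(\bar c;\bar b)\}.$$

An $M$-flip of an $M$-flip is an $M$-flip, by substitution. Likewise, every parameter-free formula of an $M$-flip of $\mathbf N$ translates to a formula of $\mathbf N$ over $M$. This applies in particular to "$\operatorname{dist}(x,y)\le r$".

### 3.2 Gaifman graph

We write $B^r_{\mathbf A}(a)$ for the ball of radius $r$ around $a$ in $\mathbf A$.

**Fact 3** (Locality [11]). *For every $q$ there is $\rho$, independent of the language, with the following property. Let $\mathbf A$ be a relational structure, let $b\in A$, and let $\varphi(x,y)$ be a parameter-free formula of quantifier rank at most $q$. Then there is a parameter-free formula $\alpha(x)$ such that $\mathbf A\models\varphi(u,b)\leftrightarrow\alpha(u)$ whenever $\operatorname{dist}_{\mathbf A}(u,b)>\rho$.*

Indeed, Gaifman's theorem writes $\varphi$ as a boolean combination of sentences and of formulas evaluated in the radius-$t$ neighborhood of $\{x,y\}$, where $t$ depends only on $q$. At distance greater than $\rho=2t+1$, this neighborhood is the disjoint union of two balls. By the Feferman–Vaught theorem [10], $\varphi$ is then a boolean combination of formulas in $x$ alone and formulas in $y$ alone. Setting $y=b$ gives $\alpha$.

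**Lemma 4.** *For every finite $S\subseteq A$, the structure $\mathbf A$ has an $S$-flip $\mathbf A'$ such that:*

1. *the Gaifman graph of $\mathbf A'$ is a subgraph of that of $\mathbf A$, and the elements of $S$ are isolated in it;*
2. *every atomic formula of $\mathbf A$ with parameters from $S$ is equivalent to a quantifier-free, parameter-free formula of $\mathbf A'$.*

*Proof.* Give $\mathbf A'$ a unary predicate $\{s\}$ for each $s\in S$. Next, take each relation $R$ of $\mathbf A$ and each way of filling a proper, possibly empty, subset of its arguments with elements of $S$. Add the relation consisting of the tuples from $A\setminus S$ that complete this filling to a tuple of $R$.

These relations are quantifier-free definable with parameters from $S$, and (1) is clear. For (2), distinguish cases according to which variables equal which elements of $S$. In each case, an atom $R(\ldots)$ becomes one of the new relations or a fixed truth value. Equalities with parameters are expressed by the unary predicates. ∎

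### 3.3 Stability and definability of types

A formula $\lambda(\bar x;\bar y)$ has a *ladder of length $n$* if there are tuples $\bar a_i,\bar b_i$, for $i\in[n]$, such that $\lambda(\bar a_i;\bar b_j)$ holds exactly when $i\le j$. The structure $\mathbf N$ is *monadically stable* if no formula, in the language extended by unary predicates, has arbitrarily long ladders in expansions of $\mathbf N$. The interpretation of the predicates may depend on the length. Allowing parameters in the formula changes nothing, since they can be appended to the tuples.

**Lemma 5** (Covering). *Let $\mathbf N$ be monadically stable, let $\varphi(\bar y;\bar z)$ be over $M$, and let $\bar c\in N^{\bar y}$. There is a finite $F\subseteq M^{\bar y}$ with*
$$\varphi(\bar c;M)\subseteq\bigcup_{\bar f\in F}\varphi(\bar f;M).$$

*Proof.* Suppose not. For $i=1,2,\ldots$, first choose $\bar m_i\in\varphi(\bar c;M)$ outside $\varphi(\bar f_j;M)$ for all $j<i$. Then use (E), with $\bar c$ as the witness, to choose $\bar f_i\in M^{\bar y}$ with $\varphi(\bar f_i;\bar m_j)$ for all $j\le i$. Now $\varphi(\bar f_i;\bar m_j)$ holds exactly when $j\le i$. Reversing initial segments gives ladders of every length, a contradiction. ∎

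**Corollary 6** (Definability of types). *Under the same assumptions, there is a boolean combination $\psi(\bar z)$ of formulas $\varphi(\bar f;\bar z)$, with $\bar f\in M^{\bar y}$, such that:*

1. *a tuple from $M$ satisfies $\psi$ if and only if it lies in $\varphi(\bar c;M)$;*
2. *if $\bar d\in N^{\bar z}$ satisfies $\psi$, then $\varphi(\bar f;\bar d)$ holds for some $\bar f\in M^{\bar y}$.*

*Proof.* Let $D=\varphi(\bar c;M)$. Apply Lemma 5 to $\varphi(\bar y;\bar z)$ and to $\varphi(\bar y;\bar z)\wedge\neg\varphi(\bar y;\bar z')$, and let $F$ be the union of the two finite sets obtained. Put $F(\bar z)=\{\bar f\in F:\varphi(\bar f;\bar z)\}$.

For $\bar m\in D$, the first application gives $F(\bar m)\neq\emptyset$. The second gives $F(\bar m)\ne F(\bar m')$ for all $\bar m'\in M^{\bar z}\setminus D$. So let $\psi(\bar z)$ say that $F(\bar z)$ is one of the finitely many sets $F(\bar m)$ with $\bar m\in D$. ∎

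## 4 Flip independence in relational structures

The left-to-right implication of Theorem 2 rests on the following lemma, proved in Section 5.

**Lemma 7** (Separation). *Let $\mathbf N$ be monadically stable, $a\in N\setminus M$ and $r\in\mathbb N$. Then $B^r_{\mathbf N'}(a)\cap M=\emptyset$ for some $M$-flip $\mathbf N'$ of $\mathbf N$.*

The other implication needs no assumption on $\mathbf N$.

**Proposition 8.** *For arbitrary relational structures $\mathbf M\preccurlyeq\mathbf N$ and $a,b\in N$, if $a\downarrow^r_M b$ for all $r$, then $a\downarrow_M b$.*

*Proof.* We may assume $a\notin M$, as otherwise the conclusion is trivial. Let $\varphi(x,y)$ be a formula over $M$, of quantifier rank $q$, such that $\varphi(a,b)$ holds. Take $\rho$ from Fact 3, and an $M$-flip in which $\operatorname{dist}(a,b)>3\rho$.

In this flip, $\varphi$ is expressed by a formula of quantifier rank at most $q$ with parameters from a finite set $S\subseteq M$. Lemma 4 removes these parameters without increasing the rank or decreasing any distance. We work in the resulting $M$-flip.

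By Fact 3, there is a formula $\alpha(x)$ that agrees with $\varphi(x,b)$ on all elements at distance greater than $\rho$ from $b$. In particular, $\alpha(a)$ holds. It suffices to find an element of $M$ that satisfies $\alpha$ and is at distance greater than $\rho$ from $b$.

By (E), some $m\in M$ satisfies $\alpha$. If $\operatorname{dist}(m,b)>\rho$, we are done. Otherwise $\operatorname{dist}(a,m)>2\rho$, so $a$ satisfies
$$\alpha(x)\wedge\operatorname{dist}(x,m)>2\rho.$$
By (E), so does some $m'\in M$. As $\operatorname{dist}(m,b)\le\rho$, we get $\operatorname{dist}(m',b)>\rho$. ∎

*Proof of Theorem 2.* The right-to-left implication is Proposition 8. For the converse, assume $a\downarrow_M b$ and fix $r$.

If $b\in M$, then either $a=b\in M$, or Lemma 4 with $S=\{b\}$ puts $a$ at infinite distance from $b$.

If $b\notin M$, Lemma 7 gives an $M$-flip $\mathbf N'$ with $B^r_{\mathbf N'}(b)\cap M=\emptyset$. Then "$\operatorname{dist}_{\mathbf N'}(x,y)\le r$" is a formula over $M$ that fails for $(m,b)$ for every $m\in M$. Since $a\downarrow_M b$, it fails for $(a,b)$ as well. ∎

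## 5 Proof of the separation lemma

Throughout this section, $\mathbf N$ is monadically stable.

### 5.1 Finitely many traces

**Lemma 9.** *Let $\varphi(x,\bar y;\bar z)$ be a formula over $M$, and let $a\in N$. Assume that no tuple $\bar c$ with $\varphi(a,\bar c;M)\ne\emptyset$ meets $M$. Then there are only finitely many traces $\varphi(a,\bar c;M)$, for $\bar c\in N^{\bar y}$.*

*Proof.* Suppose there are infinitely many, and fix $n$. Choose tuples $\bar c_1,\dots,\bar c_n$ and a finite set $B\subseteq M$ such that the sets
$$D_i=\varphi(a,\bar c_i;B),\qquad i\in[n],$$
are pairwise distinct. Write $\bar e=(a,\bar c_1,\dots,\bar c_n)$. A *copy* is a tuple $(a',\bar c'_1,\dots,\bar c'_n)$ from $M$ with $\varphi(a',\bar c_i';B)=D_i$ for all $i$.

Say that an element $x$ *reaches* an element $u$ if $u$ is an entry of some tuple $\bar y$ with $\varphi(x,\bar y;B)\neq\emptyset$. A tuple *reaches* another tuple if the first entry of the former reaches some entry of the latter. As $B$ is finite, these conditions are formulas over $M$. By assumption, $\bar e$ reaches no tuple from $M$.

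**Claim 10.** *There are copies $\bar e_1,\bar e_2,\ldots$ such that $\bar e_k$ does not reach $\bar e_\ell$ whenever $k\ne\ell$.*

*Proof of the claim.* We choose the copies one at a time, ensuring also that none of them reaches $\bar e$. Given the copies chosen so far, let $\chi(\bar w)$ say that $\bar w$ has the traces $D_1,\dots,D_n$ required of a copy, and that it neither reaches nor is reached by any chosen copy. Then $\chi$ is over $M$ and holds for $\bar e$. Put
$$\sigma(\bar w;\bar w')\ :=\ \chi(\bar w)\ \wedge\ \text{“$\bar w$ does not reach $\bar w'$”}.$$
Every tuple $\bar w'$ from $M$ satisfies $\sigma(\bar e;\bar w')$. By Lemma 5, there is a finite set $F$ of tuples from $M$ such that every $\bar w'$ from $M$ satisfies $\bigvee_{\bar f\in F}\sigma(\bar f;\bar w')$. By (E), this disjunction also holds for $\bar w'=\bar e$. Take as the next copy any $\bar f\in F$ with $\sigma(\bar f;\bar e)$. ◁

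Assign a different term of this sequence to each pair $(i,j)$ with $1\le i\le j\le n$, and denote it by $(a^{ij},\bar c^{\,ij}_1,\dots,\bar c^{\,ij}_n)$. Let $k=|\bar y|$. Expand $\mathbf N$ by unary predicates for $B$ and for the sets
$$A=\{a^{ij}: i\le j\},\qquad P_t=\{\bar c^{\,ij}_i[t]: i\le j\},\qquad Q_t=\{\bar c^{\,ij}_j[t]: i\le j\}\qquad(t\in[k]),$$
where $[t]$ after a tuple selects its $t$-th entry. Define
$$D^P(x)=\bigcup_{\bar u\in P_1\times\dots\times P_k}\varphi(x,\bar u;B),$$
and define $D^Q(x)$ in the same way from $Q_1,\dots,Q_k$. We claim that
$$D^P(a^{ij})=D_i\qquad\text{and}\qquad D^Q(a^{ij})=D_j.$$

The tuple $\bar u=\bar c_i^{\,ij}$ contributes exactly $D_i$ to $D^P(a^{ij})$. If any tuple $\bar u$ contributes a nonempty set, then $a^{ij}$ reaches every entry of $\bar u$. So no entry of $\bar u$ occurs in another chosen copy. By the definition of the sets $P_t$, this forces $\bar u=\bar c^{\,ij}_i$. The argument for $D^Q$ is the same.

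Now consider the first-order formula
$$\lambda(x,x')\ :=\ \exists v\in A\ \big(D^P(v)=D^P(x)\ \wedge\ D^Q(v)=D^Q(x')\big).$$
It is built from $\varphi$ and $2k+2$ unary predicates, and it does not depend on $n$. Since $D_1,\dots,D_n$ are distinct, $\lambda(a^{ii},a^{jj})$ holds exactly when $i\le j$. So $\lambda$ has ladders of every length, contradicting monadic stability. ∎

### 5.2 Separating at distance 1

Call $u\in N$ *remote* for a relation $R$ if no tuple of $R$ containing $u$ meets $M$. The next lemma cuts all edges between a definable set and $M$, while giving no new neighbors to remote elements.

**Lemma 11.** *Let $a\in N$, and let $X\subseteq N\setminus M$ be definable with parameters from $M\cup\{a\}$. For every relation $R\subseteq N^k$ definable over $M$, there is a finite family $\mathcal F$ of relations on $N$ such that:*

- **(a)** *$(N,\mathcal F)$ is an $M$-flip of $(N,R)$;*
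- **(b)** *no tuple of a relation in $\mathcal F$ meets both $X$ and $M$;*
- **(c)** *if $u$ is remote for $R$, then every tuple that contains $u$ and belongs to a relation in $\mathcal F$ also belongs to $R$.*

*Proof.* Call a proper subset $I\subsetneq[k]$ *active* for $R$ if some tuple of $R$ meets $X$ and has all its entries at positions outside $I$ in $M$. We use lexicographic induction on the pair consisting of the arity and the number of active sets.

A tuple of $R$ that meets $X$ and has its $j$-th entry in $M$ makes $[k]\setminus\{j\}$ active. So if no set is active, we can take $\mathcal F=\{R\}$.

Otherwise, let $I$ be an inclusion-minimal active set. It is nonempty, because $X\cap M=\emptyset$. Write the relation as $R(\bar y;\bar z)$, where $\bar y$ occupies the positions in $I$. Both $\bar y$ and $\bar z$ are nonempty.

*The flip.* Suppose that $\bar c$ meets $X$ and $R(\bar c;M)\neq\emptyset$. Then $\bar c$ does not meet $M$, since an entry from $M$ at position $j\in I$ would make $I\setminus\{j\}$ active. So Lemma 9 applies to the formula "$R(\bar y;\bar z)$ and $\bar y$ meets $X$". It shows that the tuples $\bar c$ meeting $X$ have only finitely many nonempty traces $R(\bar c;M)$. List them as $D_1,\dots,D_n$.

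Choose a finite $B\subseteq M$ such that the sets $D_i\cap B^{\bar z}$ are nonempty and pairwise distinct. Let $\theta_i(\bar y)$ say that $R(\bar y;B)=D_i\cap B^{\bar z}$. Let $\psi_i(\bar z)$ be the definition of $D_i$ given by Corollary 6, applied to $R$. Put
$$R'(\bar y;\bar z)\ :=\ R(\bar y;\bar z)\ \operatorname{xor}\ \bigvee_{i\in[n]}\big(\theta_i(\bar y)\wedge\psi_i(\bar z)\big),$$
and let $\mathcal G=\{R',\theta_1,\dots,\theta_n,\psi_1,\dots,\psi_n\}$.

Each member of $\mathcal G$ is quantifier-free definable from $R$ with parameters from $M$, and the displayed formula can be solved for $R$. So $\mathcal G$ satisfies (a). The choice of $B$ and Corollary 6(2) give the key property:

> **(∗)** If $\theta_i(\bar c)$ holds, then $R(\bar c;\bar m)$ holds for some $\bar m$ from $M$. If $\psi_i(\bar d)$ holds, then $R(\bar f;\bar d)$ holds for some $\bar f$ from $M$.

By (∗), an element remote for $R$ occurs in no tuple of any $\theta_i$ or $\psi_i$. Hence it occurs in no tuple on which $R$ and $R'$ differ. So $\mathcal G$ satisfies (c).

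*The set $I$ is not active for $R'$.* A witness would be a tuple $(\bar c;\bar m)\in R'$ with $\bar c$ meeting $X$ and $\bar m$ from $M$. If $R(\bar c;M)=\emptyset$, then $\bar c$ satisfies no $\theta_i$. If $R(\bar c;M)=D_i$, then $\bar c$ satisfies $\theta_i$ and no other $\theta_j$, and $\psi_i(\bar m)$ is equivalent to $R(\bar c;\bar m)$. In both cases $R'(\bar c;\bar m)$ is false.

*Every set active for $R'$ is active for $R$.* Let $(\bar c;\bar d)\in R'$ witness that $J$ is active. If this tuple lies in $R$, we are done. Otherwise $\theta_i(\bar c)\wedge\psi_i(\bar d)$ holds for some $i$. By (∗), $R$ contains tuples $(\bar c;\bar m)$ and $(\bar f;\bar d)$ with $\bar m,\bar f$ from $M$. Both have all their entries outside $J$ in $M$, and at least one of them meets $X$. So $J$ is active for $R$.

*Conclusion.* The relation $R'$ has fewer active sets than $R$, and the other members of $\mathcal G$ have smaller arity. So induction gives a family $\mathcal F_T$ for each $T\in\mathcal G$. Their union $\mathcal F$ satisfies (a) and (b).

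For (c), let $u$ be remote for $R$. Since $\mathcal G$ satisfies (c), $u$ is remote for each $T\in\mathcal G$. Hence a tuple containing $u$ that belongs to a relation in $\mathcal F_T$ belongs to $T$, and therefore to $R$. ∎

**Example 12.** The minimality of $I$ matters. Let $R(x,y,z)$ be $U(x)\wedge E(y,z)$, where $U$ is unary and $E$ is an infinite perfect matching. Let $X=\{a\}$ with $a\in U\setminus M$. For $I=\{1,2\}$, the pairs $(a,u)$ have infinitely many traces on $M$. For the minimal active set $I=\{1\}$, there is a single trace, and the flip replaces $R$ by $U$, $E$ and the empty relation.

### 5.3 Separating at any distance

*Proof of Lemma 7.* We use induction on $r$. For $r=0$, take $\mathbf N$ itself.

Suppose $\mathbf N'$ is an $M$-flip in which $X=B^r_{\mathbf N'}(a)$ is disjoint from $M$. This set is definable in $\mathbf N$ with parameters from $M\cup\{a\}$. Replace every relation of $\mathbf N'$ by the family given by Lemma 11. By (a), the result $\mathbf N''$ is an $M$-flip of $\mathbf N$.

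Let $u$ be at distance less than $r$ from $a$ in $\mathbf N'$. Every tuple of $\mathbf N'$ containing $u$ lies inside $X$, so $u$ is remote for all relations of $\mathbf N'$. By (c), every neighbor of $u$ in $\mathbf N''$ is a neighbor of $u$ in $\mathbf N'$. Induction on $d\le r$ now gives $B^d_{\mathbf N''}(a)\subseteq B^d_{\mathbf N'}(a)$, and in particular $B^r_{\mathbf N''}(a)\subseteq X$.

By (b), no element of $X$ is adjacent in $\mathbf N''$ to an element of $M$. Hence $B^{r+1}_{\mathbf N''}(a)\cap M=\emptyset$. ∎

This completes the proof of Theorem 2.

## 6 Classes of structures

A class $\mathcal C$ is monadically stable if no formula has arbitrarily long ladders in unary expansions of members of $\mathcal C$. The applications in [17] start from separation in all models of the theory of such a class. Our proof gives this directly, because all its predicates are finite.

**Corollary 13.** *Let $\mathcal C$ be monadically stable, and let $\mathbf N$ satisfy every sentence true in all members of $\mathcal C$. Then the conclusions of Lemma 7 and Theorem 2 hold for every $\mathbf M\preccurlyeq\mathbf N$.*

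*Proof.* Monadic stability was used only in Lemmas 5 and 9. In each case we contradicted it by a fixed formula having, for every $n$, a ladder of length $n$ in an expansion of $\mathbf N$ by finite sets. The existence of parameters, sets of the given finite sizes, and such a ladder is expressed by a first-order sentence. As this sentence holds in $\mathbf N$, it holds in some member of $\mathcal C$. So the same arguments contradict the monadic stability of $\mathcal C$. ∎
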